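\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\f}{{\mathfrak{f}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}

\begin{document}

\title{BGG correspondence for arbitrary closed substacks of toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Baranovsky's BGG correspondence from complete intersections in
characteristic zero to all positively graded commutative algebras of finite
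type over any field, and to all complete noetherian local rings. This describes
coherent sheaves on every closed substack of a toric stack.
\end{abstract}

\section{Introduction}

In \cite{Ba} Baranovsky extended the correspondences of
Bernstein-Gelfand-Gelfand \cite{BGG} and Kapranov \cite{Ka} to toric complete
intersections. His main theorem concerns the quotient $R$ of a polynomial ring
by a regular sequence, over a field $k$ of characteristic zero, graded by an
abelian group $A$ with finite dimensional components. It identifies
$D^b(R)^{opp}$ with the category of those modules over the Koszul dual algebra
$E$ whose cohomology is finitely generated over the Yoneda algebra
$U=\Ext_R(k,k)$. Our purpose is to remove the assumptions on the equations and
on the field.

The obstacle is that $U$ is noetherian only for complete intersections, cf.
\cite{BH}, and that $\Ext_R(M,k)$ need not be finitely generated over it. Recall
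that a module is of type $FP_n$ if it has a free resolution with
$F_0,\ldots,F_n$ finitely generated. Let $D^b(E)$ be the triangulated category
generated by the $E$-modules whose cohomology is of type $FP_\infty$ over $U$.
For noetherian $U$ this is the category used in \cite{Ba}. Our main result,
Theorem \ref{bgg}, is that
$$
D^b(R)^{opp}\simeq D^b(E)
$$
for \textit{every} homogeneous quotient $R$ of the polynomial ring, over any
field, and for every complete noetherian local ring. Moreover, each object of
$D^b(E)$ differs by a perfect module from one with cohomology of type
$FP_\infty$.

Koszul duality for half-bounded complexes is well known, cf. \cite{LPWZ},
\cite{DGI}, \cite{Lu}. The point is to recognize the image of $D^b(R)$ in terms
of $E$ alone. Greenlees and Stevenson \cite{GS} prove a bounded duality under
Gorenstein assumptions, with the category on the dual side defined by an
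auxiliary normalization. For Koszul algebras there are bounded dualities due to
Mart\'{\i}nez-Villa and Saor\'{\i}n \cite{MS}, under a coherence assumption, and
to Bouhada \cite{Bo}, who uses modules with linear truncations and reaches all
projective schemes through Veronese subrings. Brown and Erman \cite{BE} treat
the toric variety itself. We need no Gorenstein, Koszul or coherence
assumption, and the grading is not required to be standard.

The paper is arranged as follows. Section 2 proves the half-bounded duality in
the form we need. Section 3 proves the main theorem. One inclusion comes from a
lemma of Levin \cite{Le2}, which we extend to complexes, and the other from the
ghost lemma applied to the Koszul complex.

In Section 4 we ask when $D^b(E)$ consists simply of the modules with finitely
presented cohomology. This happens exactly when $U$ is graded coherent, and the
answer depends on the grading. For instance, it holds for all monomial rings
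with the fine grading. In the other direction, Theorem \ref{bound} bounds the
virtual cohomological dimension of the homotopy Lie algebra by the rank of the
grading. The bound is sharp, but it is not a complete classification: we assume
that this dimension is finite, and in characteristic zero we need a stronger
form of coherence. Theorem \ref{bgg} does not depend on this section.

Section 5 applies the results to categories of singularities and to an
arbitrary closed substack of a toric stack, complete or not. We also show that
every such substack has a coordinate ring for which $U$ is coherent.

\section{A Koszul dual algebra}

\subsection{Notation}

Throughout, $(R,\m,k)$ is a ring of one of two kinds.

\medskip\noindent
(G) $R=S/J$, where $S$ is a polynomial ring in finitely many homogeneous
variables over a field $k$, graded by an abelian group $A$ with finite
dimensional components. The variables generate $\m$, and $J$ is a proper
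homogeneous ideal.

\medskip\noindent
(L) $R$ is a complete noetherian commutative local ring, and $A=0$.

\medskip\noindent
Modules are $A$-graded unless stated otherwise, and products are taken in the
graded category. The functors $\RHom$, $\Ext$ and $(\cdot)^*$ are direct sums
over all degrees. A \textit{shift} may change both the $A$-degree and the
cohomological degree. We write $D^-(R)$, resp. $D^b(R)$, for the category of
complexes with finitely generated cohomology modules which vanish in high
degrees, resp. in almost all degrees.

Let $K$ be the Koszul complex on a minimal system $x_1,\ldots,x_n$ of
homogeneous generators of $\m$, and put $c=n-\mathrm{depth}\,R$. The cohomology
of $K$ is killed by $\m$ and lies in degrees $-c,\ldots,0$. Let $P$ be the
minimal free resolution of $k$. By the theorem of Gulliksen and Schoeller, cf.
Section 6.3 of \cite{Av3}, it is obtained from $K$ by adjoining variables. Thus
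\begin{equation}\label{tate}
P=K\otimes_RP',\qquad dP\subset\m P,
\end{equation}
where $P'=\bigoplus_{j\geq0}P'_j$ is free over $R$, the submodules
$K\otimes P'_{\leq j}$ are subcomplexes, and the successive quotients
$K\otimes P'_j$ have differential $d_K\otimes1$.

Set $E=\Hom_R(P,P)$, summed over all degrees. It is a DG algebra over $R$ with
cohomology $U=\Ext_R(k,k)$. Let $D(E)$ be the derived category of left DG
modules. If $R$ is a $k$-algebra, one may replace $E$ by a minimal
$A_\infty$-structure on $U$ without changing $D(E)$; the algebra $E_W$ of
\cite{Ba} is such a model. Let $D^+(E)\subset D(E)$ consist of all $N$ such that
$H^i(N)$ is finite dimensional for all $i$ and zero for $i\ll0$. Finiteness
conditions on $U$-modules refer to the grading by $A\times\Z$.

\subsection{Two lemmas}

A complex $X$ of $R$-modules is \textit{complete} if for each $i$ the homotopy
limit of the tower $\cdots\to X\to X$ of multiplications by $x_i$ (with the
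appropriate shifts) is zero. The modules $R$ and $k$ are complete, and so are
cones and products of complete complexes.

\begin{lemma}\label{nakayama}
Suppose that $X$ is complete, $H^i(X)=0$ for $i>t$, and all $H^i(X\otimes P)$
are finite dimensional. Then $X$ is in $D^-(R)$.
\end{lemma}
\textit{Proof.} First we show that $H^t(X)=\m H^t(X)$ implies $H^t(X)=0$. Let
$X_j$ be the tensor product of $X$ with the Koszul complex on $x_1,\ldots,x_j$.
It is complete, and $H^t(X_j)=H^t(X)/(x_1,\ldots,x_j)H^t(X)$. If $H^t(X_j)=0$,
then $x_j$ is surjective on $H^t(X_{j-1})$. The limit of this surjective tower
is a quotient of the cohomology of the homotopy limit, so it is zero. Hence
$H^t(X_{j-1})=0$, and we conclude by descending induction.

In general, lift a basis of $H^t(X)/\m H^t(X)=H^t(X\otimes P)$ to a map
$F[-t]\to X$ with $F$ free of finite rank. By the above its cone $X'$ has
$H^t(X')=0$. So $H^t(X)$ is finitely generated, and $X'$ satisfies the
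assumptions with $t-1$ in place of $t$. Since $H^i(X)\subset H^i(X')$ for $i<t$,
induction on $t-i$ shows that $H^i(X)$ is finitely generated. $\square$

\begin{lemma}\label{connective}
Let $N,X\in D(E)$ satisfy $H^{<s}(N)=0$ and $H^{>t}(X)=0$. Then $\RHom_E(N,X)$
has no cohomology in degrees $>t-s+1$.
\end{lemma}
\textit{Proof.} Let $N_0\to N$ be the free module on a homogeneous $k$-basis of
$H(N)$. Given $N_j\to N$, form $N_{j+1}\to N$ by attaching free cells along a
homogeneous $k$-basis of the kernel of $H(N_j)\to H(N)$. Since $U^{<0}=0$ and
$U^0=k$, induction shows that $H(N_j)\to H(N)$ is bijective in degrees
$\leq s$. So the kernels lie in degrees $>s$ and all cells have degree $\geq s$.
Hence $\RHom_E(N_j,X)$ has no cohomology in degrees $>t-s$. The module $N$ is
the homotopy colimit of the $N_j$, and the Milnor sequence gives the assertion.
$\square$

\subsection{Duality for half-bounded complexes}

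The contravariant functors
$$
\F(M)=\RHom_R(M,P),\qquad \G(N)=\RHom_E(N,P)
$$
are adjoint, with evaluation maps $M\to\G\F(M)$ and $N\to\F\G(N)$. The
cohomology of $\F(M)$ is the $U$-module $\Ext_R(M,k)$. Also $\F(k)\simeq E$ and
$\F(R)\simeq k$.

\begin{prop}\label{half}
The functors $\F$ and $\G$ give an equivalence $D^-(R)^{opp}\simeq D^+(E)$.
\end{prop}
\textit{Proof.} Clearly $\F$ sends $D^-(R)$ to $D^+(E)$. Let $N\in D^+(E)$. The
complex $\G(N)$ is bounded above by Lemma \ref{connective}. It is complete,
since $\G$ sends $E$ to $k$ and sums to products. We claim that
\begin{equation}\label{tor}
H(\G(N)\otimes_RP)\simeq H(\RHom_E(N,P\otimes_RP))\simeq H(N)^*.
\end{equation}
The first map is an isomorphism if the last factor $P$ is replaced by its
subcomplex $P^{\geq-l}$. If it is replaced by the quotient $P^{<-l}$, then both
sides lie in degrees which tend to $-\infty$ with $l$, again by Lemma
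\ref{connective}. This proves the first isomorphism. The second map is induced
by $H^0(P\otimes P)=k$. It is a morphism of cohomological functors of $N$ which
send sums to products. For $N=E$ it is the duality between $\Tor^R(k,k)$ and
$\Ext_R(k,k)$, so it is always an isomorphism.

By \eqref{tor} and Lemma \ref{nakayama}, $\G(N)$ is in $D^-(R)$. The cohomology
of $\F\G(N)$ is dual to \eqref{tor}, and $N\to\F\G(N)$ induces the biduality
isomorphism $H(N)\to H(N)^{**}$. By adjunction, for $M\in D^-(R)$ the cone of
$M\to\G\F(M)$ is killed by $\F$. Its minimal free resolution is therefore zero.
$\square$

\section{The bounded derived category}

\subsection{Levin's lemma for complexes}

For modules, the vanishing statement in the next proof is due to Levin
\cite{Le2}. We adapt the argument given in Section 6.3 of \cite{Av3}.

\begin{lemma}\label{levin}
Let $M$ be a bounded complex of finitely generated $R$-modules, and let
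$M_{(s)}$ be the subcomplex with terms $\m^{s-i}M^i$. For $s\gg0$ the inclusion
$M_{(s+1)}\to M_{(s)}$ induces zero on $\Tor^R(\cdot,k)$, and
$\Ext_R(M_{(s)},k)$ is of type $FP_\infty$ over $U$.
\end{lemma}
\textit{Proof.} We only consider $s$ larger than all $i$ with $M^i\neq0$. Then
\begin{equation}\label{step}
\m M_{(s)}=M_{(s+1)},\qquad dM_{(s)}\subset M_{(s+1)}.
\end{equation}
The sum $\bigoplus_sM_{(s)}\otimes K$ is a bounded complex of finitely generated
modules over the Rees algebra $\bigoplus_j\m^j$. Its cohomology is therefore
finitely generated. So for $s\gg0$ each class in $H(M_{(s+1)}\otimes K)$ is
represented by $\sum x_iz_i$, where the $z_i$ are cycles in $M_{(s)}\otimes K$.
Multiplication by $x_i$ is homotopic to zero on $K$. Hence the map
$H(M_{(s+1)}\otimes K)\to H(M_{(s)}\otimes K)$ vanishes.

By \eqref{step}, $(M_{(s)}/M_{(s+1)})\otimes K$ is a $k$-vector space with zero
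differential. We have just seen that the connecting map from it to
$H(M_{(s+1)}\otimes K)$ is onto. Choose a graded subspace which is mapped
isomorphically, and let $C$ be its preimage in $M_{(s)}\otimes K$. Then $C$ is
an acyclic subcomplex. In the notation of \eqref{tate} we have
$$
M_{(s+1)}\otimes P\ \subset\ C\otimes P'\ \subset\ M_{(s)}\otimes P.
$$
The differential sends the right term into the left one, so the middle term is
a subcomplex. It is acyclic, since its filtration by $C\otimes P'_{\leq j}$ has
acyclic quotients $C\otimes P'_j$. This proves the first assertion.

By duality the inclusion also induces zero on $\Ext_R(\cdot,k)$. For $s\gg0$ we
get exact sequences of $U$-modules
$$
0\to\Ext_R(M_{(s+1)},k)[-1]\to\Ext_R(M_{(s)}/M_{(s+1)},k)\to
\Ext_R(M_{(s)},k)\to0.
$$
By \eqref{step} the middle term is free of finite rank. Splicing these
sequences gives the required resolution. $\square$

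\subsection{A criterion for boundedness}

\begin{lemma}\label{ghost}
If $M\in D^-(R)$ and $\Ext_R(M,k)$ is of type $FP_c$ over $U$, then
$M\in D^b(R)$.
\end{lemma}
\textit{Proof.} Set $M_0=M$. A finite system of homogeneous generators of
$\Ext_R(M_j,k)$ is a map $M_j\to I_j$ to a finite sum of shifts of $k$, which
induces a surjection on $\Ext_R(\cdot,k)$. Complete it to a triangle
$M_{j+1}\to M_j\to I_j$. Up to a shift, $\Ext_R(M_{j+1},k)$ is the module of
relations among the generators. By assumption we can do this for
$j=0,\ldots,c$.

The $c+1$ maps $M_{j+1}\to M_j$ vanish on $\Ext_R(\cdot,k)$, hence on
$\Tor^R(\cdot,k)$. The canonical filtration of $K$ has at most $c+1$ nonzero
quotients, each a sum of shifts of $k$. Therefore the composition
$M_{c+1}\to M$ vanishes on $H(\cdot\otimes K)$. This is the ghost lemma, cf.
\cite{Chr}: given a triangle $X'\to X\to X''$, a map which vanishes on
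$H(\cdot\otimes^LX'')$ followed by one which vanishes on $H(\cdot\otimes^LX')$
vanishes on $H(\cdot\otimes^LX)$.

So $H(M\otimes K)$ embeds into $H(M'\otimes K)$, where $M'$ is the cone of
$M_{c+1}\to M$. Since $M'$ is an iterated extension of $I_0,\ldots,I_c$, the
complex $M\otimes K$ has bounded cohomology. Finally, $H^i(M)\neq0$ implies
$H^i(M\otimes K)\neq0$. Indeed, $H^i(M)/x_1H^i(M)$ is nonzero by Nakayama's
lemma and embeds into $H^i$ of the cone of $x_1$, and we repeat this for
$x_2,\ldots,x_n$. $\square$

\subsection{The correspondence}

Let $D^b(E)$ be the smallest strictly full triangulated subcategory of $D(E)$
which contains every module with cohomology of type $FP_\infty$ over $U$. A
module is \textit{perfect} if it lies in the thick subcategory generated by the
shifts of $E$.

\begin{theorem}\label{bgg}
For every ring $R$ of kind (G) or (L), the functors $\F$ and $\G$ give mutually
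inverse equivalences
$$
D^b(R)^{opp}\simeq D^b(E).
$$
Moreover, the following conditions on $N\in D(E)$ are equivalent:
\begin{enumerate}
\item $N$ belongs to $D^b(E)$;
\item there is a map from a perfect module to $N$ whose cone has cohomology of
type $FP_\infty$;
\item there is a map from a perfect module to $N$ whose cone has cohomology of
type $FP_c$.
\end{enumerate}
\end{theorem}
\textit{Proof.} By Proposition \ref{half}, $\F$ is fully faithful on $D^b(R)$ and
its essential image $\mathcal{I}$ is a thick subcategory of $D(E)$. Since
$\F(k)\simeq E$, perfect modules correspond to complexes with cohomology of
finite length.

A module with cohomology of type $FP_c$ lies in $D^+(E)$. By Proposition
\ref{half} and Lemma \ref{ghost} it lies in $\mathcal{I}$. Hence each of (1) and
(3) implies $N\in\mathcal{I}$.

Conversely, let $N=\F(M)$ with $M$ a bounded complex of finitely generated
modules. In the triangle
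$$
\F(M/M_{(s)})\to N\to\F(M_{(s)})
$$
the first term is perfect. For $s\gg0$ the last term has cohomology of type
$FP_\infty$ by Lemma \ref{levin}. This gives (2), and (2) implies (3). It also
gives (1), because the first term is an iterated extension of shifts of $E$.
$\square$

\bigskip\noindent
\textbf{Remark.} One cannot replace $c$ by a number independent of $R$. The
following example is a version of the groups of Stallings and Bieri. Let
\begin{equation}\label{example}
R=\bigotimes_{i=1}^rk[x_i,y_i]/(x_i,y_i)^2
\end{equation}
with the standard $\Z$-grading. It is Koszul, so $E$ is quasi-isomorphic to
$U$, the graded tensor product of the free algebras $k\langle a_i,b_i\rangle$.
As $R$ is artinian, $D^b(E)$ consists of perfect modules. Let $W$ be the tensor
product of the $\Z/2$-graded modules $k[a_i]/(a_i^2-1)$, with $b_i$ acting by
zero. By the K\"unneth formula, $\Tor^U_i(k,W)\neq0$ exactly for $i=r$. Define
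$N$ by $N^j=W^{j\bmod2}$ for $j\geq0$ and $N^j=0$ for $j<0$. Then
$\Tor^U_i(k,N)$ is finite dimensional for $i<r$ but not for $i=r$. So $N$ is of
type $FP_{r-1}$ and does not belong to $D^b(E)$.

\section{Coherent Yoneda algebras}

\subsection{Modules with finitely presented cohomology}

We call a graded algebra \textit{coherent} if every homogeneous map between
free left modules of finite rank has finitely generated kernel. We call $U$
\textit{stably coherent} if $U_\Lambda=U\otimes_k\Lambda$ is coherent for every
left noetherian $k$-algebra $\Lambda$, placed in degree zero.

\begin{prop}\label{criterion}
The following conditions are equivalent:
\begin{enumerate}
\item $D^b(E)$ is the category of all modules with finitely presented
cohomology;
\item $\Ext_R(M,k)$ is finitely generated over $U$ for every finitely generated
$R$-module $M$;
\item $U$ is coherent.
\end{enumerate}
\end{prop}
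\textit{Proof.} If $U$ is coherent, finitely presented modules are of type
$FP_\infty$ and are closed under kernels, cokernels and extensions. So (3)
implies (1), and (1) implies (2) by Theorem \ref{bgg}.

Assume (2). A distant tail of the minimal resolution of $M\in D^b(R)$ resolves
a module, so (2) holds for bounded complexes too. A map $\phi$ of free
$U$-modules of finite rank is induced by a morphism between finite sums of
shifts of $k$. If $M$ is its cone, then $\Ext_R(M,k)$ maps onto the kernel of
$\phi$. This gives (3). $\square$

\bigskip\noindent
By the previous Remark these conditions fail for \eqref{example} with the
standard grading when $r\geq2$. In that case the modules with cohomology of
type $FP_\infty$ are not closed under cones.

Recall that $U=U(L)$ is the enveloping algebra of the homotopy Lie algebra
$L=\bigoplus_{i\geq1}L^i$. Here a graded Lie algebra has a squaring operation on
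odd elements, and the Poincar\'e-Birkhoff-Witt theorem holds in all
characteristics, cf. Section 10 of \cite{Av3}. Put $U_m=U(L/L^{\geq m})$. Write
$\cd\f$ for the global dimension of $U(\f)$. The numbers $\cd L^{\geq m}$ do not
increase with $m$, and we denote their minimum by $\vcd L$. The ring $R$ is
\textit{generalized Golod}, cf. \cite{Av2}, if some $L^{\geq m}$ is free, i.e.
if $\vcd L\leq1$. Complete intersections and Golod rings are examples.

The coherence in part (a) below is known and goes back to Roos \cite{Ro}; see
\cite{IMT} and \cite{Pi}. The use of Golod maps for monomial rings follows
Backelin and Roos \cite{BR}.

\begin{prop}\label{sufficient}
The algebra $U$ is stably coherent in each of the following cases:

(a) $R$ is generalized Golod;

(b) $R=k[x_1,\ldots,x_n]/J$, where $J$ is a monomial ideal and $A=\Z^n$ is the
fine grading.
\end{prop}
\textit{Proof.} Let $N$ be the kernel of a map $F\to F'$ of free
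$U_\Lambda$-modules of finite rank. Let $\f\subset L$ be a homogeneous ideal
which is free as a Lie algebra. The image of the map is free over $U(\f)$,
being a submodule of a free module. Hence $N/\f N$ embeds into $F/\f F$.

In case (a) take $\f=L^{\geq m}$. The algebra $U_m\otimes\Lambda$ is left
noetherian by Poincar\'e-Birkhoff-Witt. So $N/\f N$ is finitely generated, and
so is $N$ by the graded Nakayama lemma.

In case (b) we may assume that $J$ contains no variables. Fix $x=x_i$ and put
$Q=(R/xR)[x]$. Then $R=Q/xI$ for a proper ideal $I$. Since $x$ is regular on
$Q$, the map $Q\to R$ is Golod, cf. \cite{Le1}. By \cite{Av1} this means that
$L$ maps onto the homotopy Lie algebra of $Q$ with a free kernel $\f$. Now
$U/\f U=\Ext_Q(k,k)$ has bounded degree with respect to $x_i$, so the same is
true of $N/U^{\geq1}N$. This holds for every $i$. Hence $N$ is generated in
finitely many $A$-degrees, and in each of them it is finitely generated over
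$\Lambda$. $\square$

\subsection{An Artin-Rees property}

Let $\Gamma\subset A\times\Z$ be the subgroup generated by the degrees of $U$.
It is finitely generated; denote its rank by $r$. The next lemma is an analogue
of the vanishing of Novikov homology for coherent group rings, proved by
Fisher, Linton and S\'anchez-Peralta \cite{FLS}.

\begin{lemma}\label{artinrees}
Suppose that $\Lambda$ is left noetherian, $U_\Lambda$ is coherent, and $k$ is
of type $FP_\infty$ over $U$. Let $V$ be a left $U_\Lambda$-module, not
necessarily graded, which is free of finite rank over $\Lambda$. Then for $i>r$
and $j\gg0$ the map $\Tor^U_i(U/U^{\geq j},V)\to\Tor_i^U(k,V)$ is zero.
\end{lemma}
\textit{Proof.} Let $X$ be a flat $\Gamma$-graded right $U_\Lambda$-module. We
claim that the ungraded module $\widehat X=\prod_\gamma X_\gamma$ has flat
dimension $\leq r$. Choose $\Gamma_0\simeq\Z^r$ of finite index in $\Gamma$, and
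let $Y$ be the graded product of the shifts $X(\gamma)$, $\gamma\in\Gamma_0$.
Over a left coherent ring products of flat right modules are flat \cite{Ch},
and the proof applies to graded rings. So $Y$ is flat. Its components are
$Y_\beta=\prod_{\gamma\in\beta+\Gamma_0}X_\gamma$. The group $\Gamma_0$ acts on
$Y$ by module automorphisms, permuting the components freely, and the
coinvariants are $\widehat X$. The Koszul complex of $\Gamma_0$ with
coefficients in $Y$ is thus a flat resolution of $\widehat X$ of length $r$.

We apply this to $X=U\otimes\Pi$, where
$\Pi=\prod_j\Lambda/\bigoplus_j\Lambda$. The $\Lambda$-module $\Pi$ is flat,
being a direct limit of products of copies of $\Lambda$. Since $U$ is a Hopf
algebra, tensoring a resolution of $k$ with $V$ gives a resolution $F$ of $V$ by
free $U_\Lambda$-modules of finite rank.

If the assertion fails, then for every $j$ there is a cycle
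$z_j\in(U/U^{\geq j})\otimes_UF_i$ whose image in $k\otimes_UF$ is not a
boundary. For each $l$, the reductions of the $z_j$ with $j\geq l$ define a
cycle in $((U/U^{\geq l})\otimes\Pi)\otimes_{U_\Lambda}F_i$. These are
compatible and give a cycle in $\widehat X\otimes_{U_\Lambda}F_i$. It is a
boundary, since $i>r$. Taking $l=1$ we see that almost all $z_j$ reduce to
boundaries in $k\otimes_UF$, a contradiction. $\square$

\subsection{Stabilization of Hilbert series}

We write $h(X)$ for the Hilbert series of $X$ in a variable $t$, with respect
to the $\Z$-grading which comes from $L$. Asymptotic statements refer to
$t\to1^-$.

\begin{lemma}\label{stable}
Suppose that $k$ is of type $FP_\infty$ over $U$ and that $e=\vcd L$ is finite.
Put $\Theta_m=\Tor^U_e(k,U_m)=\Tor_e^{U(L^{\geq m})}(k,k)$. There are $a\geq0$
and $\mu>0$ such that for all large $m$
$$
h(\Theta_m)\sim\mu(1-t)^a\,h(U_m).
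$$
\end{lemma}
\textit{Proof.} Choose $m_0$ with $\cd L^{\geq m_0}=e$ and replace $L$ by
$L^{even}+L^{\geq m_0}$. The old enveloping algebra is free of finite rank over
the new one. So $k$ remains of type $FP_\infty$, and $h(U_m)$ changes by a fixed
polynomial factor which is positive at $t=1$. Now $L/L^{\geq m_0}$ is purely
even, say of dimension $q$, and $\cd L\leq e+q$.

\medskip\noindent
\textit{Step 1: Clifford algebras.} Filter $U$ and $U_m$ by giving odd elements
of $L$ weight 1 and even elements weight 2. Let $G$ and $G_m$ be the associated
graded algebras. Thus $G$ is the Clifford algebra of the squaring map on
$L^{odd}$, over the central subalgebra $Sym(L^{even})$. Let $Z^{(l)}$ be
generated by the even elements of $L^{<2l}$, and $G^{(l)}$ by $Z^{(l)}$ and the
odd elements of $L^{<l}$. Then $G^{(l)}$ is finite over the polynomial ring
$Z^{(l)}$, and $G=\bigcup_lG^{(l)}$. Both $G$ and $G_m$, $m\geq2l$, are free over
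$G^{(l)}$.

Each $G^{(l)}$ has finite global dimension. To see this we may assume $k$
algebraically closed. A nonzero odd element has nonzero square, since otherwise
its top component would span a subalgebra $\f\subset L$ with $\cd\f=\infty$. So
general linear combinations of the components of the squaring map define an
artinian complete intersection of quadrics. Its Koszul dual has finite global
dimension, and is the quotient of $G^{(l)}$ by a central regular sequence of
weight 2. The claim follows.

\medskip\noindent
\textit{Step 2: a chain condition.} Finitely presented graded $G$-modules and
maps between them are induced from $G^{(l)}$ for large $l$, so they form an
abelian category. Let $X=X'\otimes_{G^{(l)}}G$ be such a module. By Step 1,
$p_X=h(X)/h(G)$ lies in $\Z[t^{\pm1}]$. If $X\neq0$ then
$p_X\sim\nu(1-t)^b$, where $\nu$ is a positive \textit{integer} and $b$ is the
codimension of the support of $X'$ in $\Spec Z^{(l)}$. Call $b$ the codimension
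of $X$.

The largest submodule of $X'$ of codimension $\geq b$ is compatible with
increasing $l$. Indeed, over the polynomial rings, induction amounts to
adjoining variables and taking a finite direct sum. So $X$ has a finitely
presented submodule $\tau_b(X)$ of codimension $\geq b$ which contains all
others.

Let $I^0\subset I^1\subset\ldots$ be finitely generated graded submodules of
$X$. We claim that for every $b$ there is $s$ such that
\begin{equation}\label{acc}
I^{s'}/I^s\subset\tau_b(X/I^s)\qquad\textrm{for all }s'\geq s.
\end{equation}
This is trivial for $b=0$. If it holds for $b$, the coefficients of $(1-t)^b$
in $p_{I^{s'}/I^s}$ form a nondecreasing sequence of integers, bounded by the
corresponding coefficient for $\tau_b(X/I^s)$. It stabilizes, which gives
\eqref{acc} for $b+1$.

\medskip\noindent
\textit{Step 3: a spectral sequence.} Let $C$ be the minimal free resolution of
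the right $U$-module $k$. It has finite total rank. Give weights to its basis
elements so that $C$ is a filtered complex. Let $X^s$ and $X^s(m)$ be the pages
of the spectral sequences of $C$ and $C\otimes_UU_m$. They are complexes of
modules over $G$ and $G_m$. The second sequence stops at a finite page since
$G_m$ is noetherian, and $h(X_e^\infty(m))=h(\Theta_m)$.

For each $s$ the page $X^s$ is finitely presented, and
$X^s\otimes_GG_m\to X^s(m)$ is an isomorphism for $m\gg0$. This follows by
induction on $s$: the complex $X^s$ is induced from some $G^{(l)}$, and both
$G$ and $G_m$ are flat over $G^{(l)}$.

Let $I^s\subset X^0$ be the boundaries which are zero on the page $X^s$. Fix $s$
as in \eqref{acc} with $b=q+1$. The module $\tau_{q+1}(X^0/I^s)$ is killed by a
homogeneous ideal $\mathfrak{a}$ of codimension $>q$ in some $Z^{(l)}$. After
inverting any homogeneous $g\in\mathfrak{a}$, all differentials from the page
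$X^s$ onwards vanish. Take $m\geq2l$ so large that
$X^s(m)=X^s\otimes_GG_m$. By induction on $s'\geq s$, the module
$X^{s'}(m)[1/g]$ is generated by the image of $X^{s'}[1/g]$, so its differential
vanishes too. Thus $X^\infty(m)$ and $X^s(m)$ agree outside codimension $>q$.
With $p=p_{X_e^s}$, which does not depend on $m$, we get
\begin{equation}\label{taylor}
h(\Theta_m)/h(U_m)=p(t)+O((1-t)^{q+1}).
\end{equation}

It remains to see that the error term does not dominate. Put
$\mathfrak{g}=L^{\geq m_0}/L^{\geq m}$. The module $\Theta_m$ is nonzero since
$\cd L^{\geq m}=e$. It equals $\Tor_e^{U(L^{\geq m_0})}(k,U(\mathfrak{g}))$, and
so embeds into a free $U(\mathfrak{g})$-module, since $\cd L^{\geq m_0}=e$.
Hence it contains a shift of the domain $U(\mathfrak{g}^{even})$. The left side
of \eqref{taylor} is therefore bounded below by a positive multiple of
$(1-t)^q$ near $t=1$. So it is asymptotic to $p$. $\square$

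\subsection{A bound by the rank of the grading}

\begin{theorem}\label{bound}
Suppose that $U$ is stably coherent, or that $U$ is coherent and $k$ has
positive characteristic. If $\vcd L$ is finite, then $\vcd L\leq r$.
\end{theorem}
\textit{Proof.} By Theorem \ref{bgg} and Proposition \ref{criterion} the module
$k=\Ext_R(R,k)$ is finitely presented, hence of type $FP_\infty$. Suppose that
$e=\vcd L>r$. Fix a large $m$. For a finite dimensional graded right $U$-module
$W$ put
$$
\Phi(W)=\Tor_e^U(W,U_m)=\Tor_e^{U(L^{\geq m})}(W,k).
$$
This is a left exact functor with values in finitely generated right
$U_m$-modules, and $\Phi(k)=\Theta_m$.

Choose $m'>m$ such that $L^{\geq m'}$ kills $W$, and put
$U'=U(L^{\geq m}/L^{\geq m'})$. Then
$\Tor_e^{U(L^{\geq m})}(W,U')=W\otimes\Theta_{m'}$. Filtering $U'$ and then $W$
by degree, we get coefficientwise inequalities
$$
h(W)h(\Theta_{m'})\leq h(\Phi(W))h(U'),\qquad
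h(\Phi(W))\leq h(W)h(\Theta_m).
$$
Lemma \ref{stable} gives $h(\Theta_{m'})\sim h(\Theta_m)h(U')$. Hence
$h(\Phi(W))\sim\dim W\cdot h(\Theta_m)$. By left exactness, for every surjection
$W\to W'$ we obtain
\begin{equation}\label{small}
h\big(\mathrm{Coker}(\Phi(W)\to\Phi(W'))\big)=o(h(\Theta_m)).
\end{equation}
In particular $\Phi(U/U^{\geq j})\to\Phi(k)$ is nonzero for all $j$. If $U$ is
stably coherent, this contradicts Lemma \ref{artinrees} for $V=U_m$ and
$\Lambda=U_m^{opp}$.

Now let $k$ have characteristic $p>0$. The $p^b$-th powers of a homogeneous
basis of the even part of $L/L^{\geq m}$ are central in $U_m$ for large $b$.
They generate a polynomial ring $Z$ over which $U_m$ is finite. Let $\tau$ be
the largest $Z$-submodule of $\Tor^U_{e-1}(k,U_m)$ whose Krull dimension is less
than that of $\Theta_m$. Choose a maximal ideal $\mathfrak{p}\subset Z$ in the
support of $\Theta_m$ but not in that of $\tau$. If $W\to W'$ has a
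one-dimensional kernel, the cokernel in \eqref{small} embeds into
$\Tor^U_{e-1}(k,U_m)$, hence into $\tau$. It follows that
$\Phi(U/U^{\geq j})\to\Theta_m$ is onto after localization at $\mathfrak{p}$,
for every $j$.

Let $C$ be the minimal resolution of the right $U$-module $k$, and let $D$ be
the cokernel of $C_{e+1}\otimes_UU_m\to C_e\otimes_UU_m$. Then
$\Theta_m\subset D$. By Krull's intersection theorem
$\Theta_m\not\subset\mathfrak{p}^lD$ for some $l$. The module
$V=U_m/\mathfrak{p}^lU_m$ is finite dimensional and
$\Tor_e^U(k,V)\subset D/\mathfrak{p}^lD$. So the composition
$$
\Phi(U/U^{\geq j})\to\Theta_m\to\Tor^U_e(k,V)
$$
is nonzero for all $j$. It factors through $\Tor_e^U(U/U^{\geq j},V)$, which
contradicts Lemma \ref{artinrees} for $\Lambda=k$. $\square$

\bigskip\noindent
\textbf{Remark.} The bound is attained for every $r$. Grade the ring
\eqref{example} by $\Z^r$, with one coordinate for each factor. Then $L$ is a
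product of $r$ free Lie algebras, so $\vcd L=r$, and $\Gamma$ has rank $r$. The
proof of Proposition \ref{sufficient}(b), with the factors as the ideals $\f$,
shows that $U$ is stably coherent. We do not know whether the finiteness of
$\vcd L$ follows from coherence, or whether coherence alone suffices in
characteristic zero.

\section{Toric stacks and categories of singularities}

\subsection{BGG correspondence for closed substacks}

Let $k$ be any field, $S$ a polynomial ring whose variables have degrees
$\alpha_i$ in a finitely generated abelian group $A$, and $B\subset S$ a
monomial ideal. We consider the stack
$$
\mathbb{X}=\big[(\Spec S\setminus V(B))/\Spec k[A]\big].
$$
This includes the stacks $\mathbb{X}_\Sigma$ of \cite{Ba}. We do not assume that
$\mathbb{X}$ is complete. Nevertheless we may assume that $S$ has finite
dimensional components and $B\subset\m$. Indeed, the stack does not change if
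we add a variable $x_0$, replace $B$ by $x_0B$, and grade by $A\oplus\Z$ with
$\deg x_0=(0,1)$ and $\deg x_i=(\alpha_i,1)$.

Let $\mathbb{Y}\subset\mathbb{X}$ be a closed substack, $J\subset\m$ any
homogeneous ideal defining it, and $R=S/J$. Since $E$ is an $R$-algebra, a
homogeneous element of $R$ gives a morphism from each $N\in D(E)$ to a shift of
$N$. Let $T\subset D^b(E)$ be the thick subcategory of objects on which the
monomials in $B$ act nilpotently.

\begin{corr}\label{toric}
There is an equivalence
$$
D^b(\mathbb{Y})\simeq(D^b(E)/T)^{opp},
$$
and every object of the quotient is isomorphic to a module with cohomology of
type $FP_\infty$. If $\mathbb{X}$ is a weighted projective stack and $B=\m$, then
$T$ is the category of perfect modules.
\end{corr}
\textit{Proof.} Coherent sheaves on $\mathbb{Y}$ form the quotient of the
category of finitely generated graded $R$-modules by those killed by a power of
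$B$. By \cite{Mi}, $D^b(\mathbb{Y})$ is the quotient of $D^b(R)$ by the complexes
with such cohomology. These are the complexes on which the monomials in $B$ act
nilpotently. As $\F$ is $R$-linear, Theorem \ref{bgg} identifies them with $T$.
They include the complexes with cohomology of finite length, with equality if
$B=\m$. The remaining assertion follows from condition (2) of Theorem
\ref{bgg}. $\square$

\bigskip\noindent
\textbf{Remark.} The generators of $T$ proposed in Section 4.2 of \cite{Ba}
correspond to Koszul complexes. These are perfect over $R$, so for singular $R$
they do not generate the object $\F(k)=E$ of $T$. This is why we describe $T$
differently.

\subsection{A choice of the coordinate ring}

Theorem \ref{bound} restricts the ring $R$ but not the stack $\mathbb{Y}$. The
test for the Golod property in the next proof is standard, cf. \cite{RS}.

\begin{prop}
For $s\gg0$ the ring $R'=S/\m^sJ$ is Golod and defines the same substack
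$\mathbb{Y}$. Consequently, if $E'$ is its Koszul dual, $D^b(\mathbb{Y})^{opp}$
is the quotient of the category of all $E'$-modules with finitely presented
cohomology by those on which the monomials in $B$ act nilpotently.
\end{prop}
\textit{Proof.} The ideals $J$ and $I=\m^sJ$ agree away from the origin, which
lies in $V(B)$. Put $I'=\m^{s-1}J$. By Lemma \ref{levin} for the ring $S$, the map
$\Tor^S(I,k)\to\Tor^S(I',k)$ is zero for $s\gg0$. So $\Tor_i^S(I'/I,k)$ maps
onto $\Tor_{i-1}^S(I,k)=\Tor_i^S(R',k)$ for $i\geq1$. Thus the positive Koszul
homology of $R'$ is represented by cycles with coefficients in $I'/I$. All
products of such cycles are zero, since $(I')^2\subset I$. This gives a trivial
Massey operation, so $R'$ is Golod, cf. Section 5.2 of \cite{Av3}. Now apply
Propositions \ref{sufficient} and \ref{criterion} and Corollary \ref{toric}.
$\square$

\subsection{Categories of singularities}

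Let $D_{sg}(R)$ be the quotient of $D^b(R)$ by the perfect complexes. Since
$\F(R)\simeq k$, Theorem \ref{bgg} has the following consequence.

\begin{corr}
For every ring $R$ of kind (G) or (L), the category $D_{sg}(R)^{opp}$ is
equivalent to the quotient of $D^b(E)$ by the thick subcategory generated by
the shifts of $k$. $\square$
\end{corr}

\end{document}
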